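\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Crossing geodesics and the white noise limit\\ of the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

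\begin{document}
\maketitle

\begin{abstract}
We determine the Gaussian fluctuations of large-scale averages of the directed landscape. In contrast with the Airy$_1$ and Airy$_2$ processes, the Airy sheet has a non-integrable covariance. Its integral over $[0,N]^2$ has variance $2N^2\log N+O(N^2)$, and its normalized partial integrals converge to the Brownian sheet. More generally, passage times averaged over straight lines converge to a white noise indexed by position, slope and time. In this limit, metric composition becomes addition. Behind these results is an exact decorrelation law: two passage times whose segments cross with slope difference $\Delta$ have covariance asymptotic to $\Delta^{-2}$, whatever their time intervals.
\end{abstract}

\section{Introduction and main results}

The directed landscape $\{\cL(x,s;y,t):x,y\in\R,\ s<t\}$, constructed by Dauvergne, Ortmann and Vir\'ag \cite{DOV22}, is the full scaling limit of last passage percolation and the central object of the KPZ universality class. Its restriction to a unit time interval gives the stationary Airy sheet
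\[
\cS(x,y):=\cL(x,0;y,1)+(x-y)^2 .
\]
Both classical Airy processes are obtained from it. The process $\cA(y):=\cS(0,y)$ is the Airy$_2$ process, and $\sup_x\cL(x,0;y,1)$ is a rescaled Airy$_1$ process. We write $F_2$ for the GUE Tracy--Widom distribution function of $\cA(0)$, and $\mu$ for its mean.

Pu \cite{Pu23} proved central limit theorems for the integrals of these two processes over a long interval. He showed that they are associated and applied Newman's theorem \cite{New80}, which requires an integrable covariance. Integrability comes from Basu, Busani and Ferrari \cite{BBF23} for Airy$_1$ and from Widom \cite{Wid04} for Airy$_2$. Chen and Pu \cite{CP26} have since treated the flat KPZ fixed point at several times. For the narrow wedge KPZ equation, see Gu and Pu \cite{GP25} and Balan, Chen and Wang \cite{BCW26}. In all of these works the average is over one endpoint. For the Airy sheet, Himwich and Parekh \cite{HP24} proved strong mixing under diagonal shifts, but we know of no limit theorem in which both endpoints vary.

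Our first result shows that the sheet behaves differently from its marginals. Set
\[
\sigma_N:=N\sqrt{2\log N},\qquad N\geq2 .
\]

\begin{theorem}\label{th:sheet}
As $N\to\infty$,
\begin{equation}\label{eq:varsheet}
\Var\Big(\int_0^N\!\!\int_0^N\cS(x,y)\d x\d y\Big)=2N^2\log N+O(N^2).
\end{equation}
Moreover, the processes
\[
\cB_N(a,b):=\frac1{\sigma_N}\int_0^{aN}\!\!\int_0^{bN}(\cS(x,y)-\mu)\d y\d x
\]
converge in distribution in $C([0,1]^2)$ to the standard Brownian sheet.
\end{theorem}

The Airy sheet thus falls just outside the scope of Newman's theorem. Newman conjectured in \cite{New80} that integrability of the covariance could be replaced by slow variation of its partial integrals. Herrndorf \cite{Her84} disproved this, and Bulinski \cite{Bul11} showed that the missing condition is uniform integrability of the squared normalized sums. Association and covariance estimates of this general kind are therefore not enough, and we will use the geometry of the landscape to control higher moments.

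To state the result for the whole landscape, identify $\ell=(u,v)\in\R^2$ with the line $r\mapsto u+vr$ in space-time. The centered passage time along $\ell$ during $[s,t]$ is
\[
\xi_{s,t}(\ell):=\cL(u+vs,s;u+vt,t)+v^2(t-s)-\mu(t-s)^{1/3}.
\]
Every value of $\cL$ arises in this way, and $\cS(x,y)-\mu=\xi_{0,1}(x,y-x)$. Let $L^2_c$ be the space of functions in $L^2(\R^2)$ with bounded support. For $f\in L^2_c$ define
\[
X_N(f;s,t):=\frac1{\sigma_N}\int_{\R^2}f(\ell/N)\,\xi_{s,t}(\ell)\d\ell .
\]

\begin{theorem}\label{th:noise}
Let $W$ be a standard white noise on $\R^2\times\R$. The following hold as $N\to\infty$.
\begin{itemize}
\item[\rm(i)] In the sense of finite-dimensional distributions,
\[
\{X_N(f;s,t)\}_{f\in L^2_c,\ s<t}\ \longrightarrow\ \{W(f\otimes\bm1_{[s,t]})\}_{f\in L^2_c,\ s<t}.
\]
\item[\rm(ii)] For $r<s<t$, we have $X_N(f;r,t)-X_N(f;r,s)-X_N(f;s,t)\to0$ in $L^2(\Omega)$.
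\item[\rm(iii)] Let $\varphi:\R\to\R$ be Lipschitz, and define $X_N^\varphi$ as $X_N$ with $\xi_{s,t}$ replaced by $\varphi(\xi_{s,t})-\E[\varphi(\xi_{s,t})]$. Then
\[
\big\|X_N^\varphi(f;s,t)-\E[\varphi'(\xi_{s,t}(0))]\,X_N(f;s,t)\big\|_2^2=O(1/\log N).
\]
\end{itemize}
\end{theorem}

Part (ii) says that the maximum in the metric composition law becomes a plain sum after averaging. Part (iii) says that the same noise governs all Lipschitz observables; it is a reduction principle of the kind found by Dehling and Taqqu \cite{DT89} for long-range dependent sequences. The landscape itself is a black noise \cite{HP24}, so it has no nonzero random variables that are exactly additive in time. By Theorem \ref{th:noise}, it has many that are asymptotically additive. We make no claim about tightness in the time variables.

The logarithm and the additivity have a common source, which is our third result. For an interval $I=[s,t]$ we write $\xi_I=\xi_{s,t}$.

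\begin{theorem}\label{th:cross}
Let $I$ and $J$ be compact intervals of positive length. Suppose that $0$ is an interior point of both, or the left endpoint of both, or the right endpoint of both. Then
\[
\Cov(\xi_I(0,v)\,,\xi_J(0,v'))=\frac{1+o(1)}{(v-v')^2}\qquad\text{as }|v-v'|\to\infty .
\]
\end{theorem}

The limit does not depend on $I$ and $J$. As a special case, the narrow wedge KPZ fixed point $\mathfrak h(t,x)=\cL(0,0;x,t)$ satisfies $\Cov(\mathfrak h(s,vs),\mathfrak h(t,v't))\sim(v-v')^{-2}$. For flat data the two-time covariance decays cubic-exponentially \cite{CP26}. Exact identities relating covariance to coalescence, for flat and Brownian data, were found recently in \cite{GQX26,Zha26}.

Theorem \ref{th:cross} explains the normalization. Parametrize the lines that cross a given line by their crossing time $t_0$ and relative slope $v$. Their measure is $|v|\d v\d t_0$, so their total covariance with the given line is about
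\[
\int_s^t\d t_0\int_{1\le|v|\le N}\frac{\d v}{|v|}=2(t-s)\log N .
\]

When $I=J$, Theorem \ref{th:cross} reduces to the Airy$_2$ covariance by the shift invariance of Borodin, Gorin and Wheeler \cite{BGW22}. Shift invariance is not available for $I\neq J$. There we prove a sharp lower bound for intervals with a common endpoint. We then derive a reflection positivity property of crossing geodesics from Dauvergne's decoupling theorem \cite{Dau22}, and this turns the lower bound into an equality for all the intervals in question.

Section \ref{sec:pre} collects known facts. Section \ref{sec:cov} studies the covariance of the Airy sheet, and Section \ref{sec:cross} proves Theorem \ref{th:cross}. In Section \ref{sec:clt} we bound moments by an iteration over scales and prove the CLT for one time interval. Theorems \ref{th:sheet} and \ref{th:noise} are completed in Section \ref{sec:final}. Three technical lemmas are proved in the appendix.

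Throughout, $C$ and $c$ are positive constants that may change between occurrences. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a random variable, $\|f\|$ for the $L^2(\R^2)$ norm, and $\xi=\xi_{0,1}$. The Lipschitz constant of $g$ in its $j$-th variable is $\Lip_j(g)$.

\section{Preliminaries}\label{sec:pre}

We use the following facts about the landscape.

\medskip\noindent\textbf{Symmetries} \cite[Definition 10.1, Lemma 10.2]{DOV22}.
The landscape is continuous, has independent increments over time intervals with disjoint interiors, and satisfies
\[
\cL(x,r;y,t)=\max_z\{\cL(x,r;z,s)+\cL(z,s;y,t)\},\qquad r<s<t.
\]
Its law is invariant under translations of space and time, reflection of space, and reversal of time. By translation and shear invariance, the fields $\xi_{s,t}$ are jointly stationary in $\ell\in\R^2$. By scale invariance, with $\tau=t-s$,
\begin{equation}\label{eq:scale}
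\xi_{s,t}(u,v)\overset{\rm d}=\tau^{1/3}\,\xi\big(\tau^{-2/3}(u+vs),\tau^{1/3}v\big)
\end{equation}
as fields. The same change of variables applies jointly to several time intervals.

\medskip\noindent\textbf{Regularity} \cite[Proposition 1.6, Theorem 1.7]{DOV22}.
The geodesic $\Pi$ for $\xi_{s,t}(u,v)$ is almost surely unique. The moduli of continuity in \cite{DOV22} imply
\begin{gather}
\P\big\{|\Pi(r)-u-vr|\geq\lambda(r-s)^{3/5}\text{ for some }r\in(s,t]\big\}\leq C\e^{-c\lambda^3},\label{eq:geo}\\
\|\xi_{0,1}(\ell)-\xi_{\tau,1}(\ell)\|_2^2\leq C\tau^{3/5},\qquad 0<\tau\leq1/2.\label{eq:time}
\end{gather}
The constants in \eqref{eq:geo} are uniform for $t-s$ in compact subsets of $(0,\infty)$. We also use the Tracy--Widom tail bounds (see \cite{BBD08}): the function $\vartheta:=\min(F_2,1-F_2)$ satisfies
\begin{equation}\label{eq:TW}
\vartheta(-a)\leq C\e^{-ca^3},\qquad\vartheta(a)\leq C\e^{-ca^{3/2}},\qquad a\geq0 .
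\end{equation}

\medskip\noindent\textbf{Approximation} \cite[Theorems 1.7 and 1.8]{DV21}.
Let $G(p;q)$ be the last passage time between $p,q\in\Z^2$ for i.i.d.\ Exp$(1)$ vertex weights. Put
\begin{gather*}
(x,t)_n=\big(\lfloor nt+(2n)^{2/3}x\rfloor,\lfloor nt-(2n)^{2/3}x\rfloor\big),\\
\cL_n(x,s;y,t)=\frac{G((x,s)_n;(y,t)_n)-4n(t-s)}{2^{4/3}n^{1/3}} .
\end{gather*}
There is a coupling in which, almost surely, $\cL_n\to\cL$ locally uniformly and the rescaled geodesics between fixed endpoints converge in the Hausdorff metric. Geometric weights give the same limit, with other scaling constants. Note that the transposition $(i,j)\mapsto(j,i)$ of $\Z^2$ corresponds to $x\mapsto-x$.

\medskip\noindent\textbf{Shift invariance} \cite[Theorem 1.4]{BGW22}.
We need only the following case, extended from finite sets of $z$ by continuity. For $x\leq0$ and $y\in\R$,
\begin{equation}\label{eq:shift}
\big(\cS(x,y),\{\cA(z)\}_{z\leq y}\big)\overset{\rm d}=\big(\cA(y-x),\{\cA(z)\}_{z\leq y}\big).
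\end{equation}

\medskip\noindent\textbf{Decoupling} \cite[Sections 1 and 2]{Dau22}.
Let $Q\subset\Z^2$ be a rectangle and let $\Lambda$ be the RSK shape of the exponential weights in $Q$. Given $\Lambda$, the passage times from the left side of $Q$ to its right side are independent of those from its bottom side to its top side. Transposing the weights does not change $\Lambda$.

\medskip
We turn to association. A family of random variables is associated if any two bounded nondecreasing functions of finitely many of them have nonnegative covariance. Independent variables are associated, and the property is preserved by nondecreasing maps and by limits in distribution \cite{EPW67}. Hence $\cL$ is associated, and so is any family of integrals of the fields $\xi_{s,t}$ over bounded rectangles. This argument appears in \cite{BBF23} and is noted in \cite{Pu23}.

For an associated vector $Y=(Y_1,\dots,Y_m)$ with finite variances, we have Newman's inequality \cite{New80} and its Lipschitz version \cite{BS98}:
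\begin{gather}
\Big|\E\big[\e^{{\rm i}\sum_jr_jY_j}\big]-\prod_j\E\big[\e^{{\rm i}r_jY_j}\big]\Big|\leq\frac12\sum_{j\neq k}|r_jr_k|\Cov(Y_j,Y_k),\label{eq:newman}\\
|\Cov(f(Y),g(Y))|\leq\sum_{j,k}\Lip_j(f)\Lip_k(g)\Cov(Y_j,Y_k).\label{eq:lip}
\end{gather}
We also use Hoeffding's formula. For square-integrable $U,V$ and Lipschitz $\varphi$,
\begin{equation}\label{eq:hoeff}
\begin{gathered}
\Cov(\varphi(U),\varphi(V))=\iint\varphi'(a)\varphi'(b)H(a,b)\d a\d b,\\
H(a,b):=\P\{U\leq a,V\leq b\}-\P\{U\le a\}\P\{V\le b\}.
\end{gathered}
\end{equation}
If $U$ and $V$ both have law $F_2$, then $|H(a,b)|\leq\min(\vartheta(a),\vartheta(b))\leq\sqrt{\vartheta(a)\vartheta(b)}$.

The next lemma is a standard localization estimate; compare \cite{BBF23,HP24}.

\begin{lemma}\label{lem:disjoint}
Let $U$ and $V$ be two values of $\cL$, each over a time interval of length in $[1/2,1]$, and let $O,O'\subset\R^2$ be disjoint open sets. Suppose that, with probability at least $1-\epsilon$, the graph of the first geodesic lies in $O$ and that of the second lies in $O'$. Then $\Cov(U,V)\leq C\epsilon^{1/2}$.
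\end{lemma}

\begin{proof}
Restrict the two passage times of $\cL_n$ to paths whose rescaled vertices lie in $O$ and in $O'$ respectively. The restricted times are independent. By convergence of geodesics, both agree with the unrestricted times with probability at least $1-\epsilon-o(1)$. Letting $n\to\infty$ gives $|H(a,b)|\leq3\epsilon$. Now take the geometric mean of this bound and the tail bound on $H$, and integrate using \eqref{eq:TW}.
\end{proof}

\section{Covariance of the Airy sheet}\label{sec:cov}

The $r^{-2}$ term of the two-point distribution of $\cA$ is due to Adler and van Moerbeke \cite{AvM05} and Widom \cite{Wid04}. We need an integrated version with an error bound.

\begin{proposition}\label{prop:airy}
For Lipschitz $\varphi$ and $r\geq1$,
\[
\big|\Cov(\varphi(\cA(0)),\varphi(\cA(r)))-r^{-2}\,\E[\varphi'(\cA(0))]^2\big|\leq C\Lip(\varphi)^2\,r^{-5/2}.
\]
\end{proposition}

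\begin{proof}
We may assume that $r$ is large. Use \eqref{eq:hoeff} with $U=\cA(0)$ and $V=\cA(r)$. On the square $[-(\log r)^{1/2},\log r]^2$, Lemma \ref{lem:det} gives
\[
|H(a,b)-r^{-2}F_2'(a)F_2'(b)|\leq r^{-3}\e^{C(\log r)^{3/4}}.
\]
By \eqref{eq:TW}, the integrals of $|H(a,b)|$ and of $F_2'(a)F_2'(b)$ over the complement of this square are at most $C\e^{-c(\log r)^{3/2}}$. Both errors contribute $O(r^{-5/2})$.
\end{proof}

Let $\gamma(\ell):=\Cov(\xi(0),\xi(\ell))\geq0$. The lines that meet the line $\ell=0$ during $[0,1]$ form the set
\[
\mathcal C:=\{(u,v):u(u+v)\leq0\}.
\]
By \eqref{eq:shift} and reflection,
\begin{equation}\label{eq:crosslaw}
(\xi(0),\xi(u,v))\overset{\rm d}=(\cA(0)-\mu,\cA(|v|)-\mu)\qquad\text{for }(u,v)\in\mathcal C .
\end{equation}
The other lines contribute only a constant to the total covariance.

\begin{lemma}\label{lem:noncross}
Let $(u,v)\notin\mathcal C$, and let $a\leq b$ be the numbers $|u|$ and $|u+v|$ in increasing order. Then
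\[
\gamma(u,v)\leq C\min\{\e^{-ca^3},(1+b)^{-6/5}\}.
\]
In particular, $\gamma$ is integrable on $\R^2\setminus\mathcal C$.
\end{lemma}

\begin{proof}
By reflection and time reversal we may take $\ell=(a,b-a)$. At time $r\in[0,1]$ the two lines are at distance $d(r)=a+(b-a)r\geq\max(a,br)$. Apply Lemma \ref{lem:disjoint} to the two open half-planes bounded by $x=d(r)/2$. By \eqref{eq:geo}, this gives $\gamma(\ell)\le C\e^{-ca^3}$.

For the second bound we may assume $b\geq2$. Let $\tau=b^{-2}$ and
\[
U=\xi(0),\qquad V=\xi(\ell),\qquad\tilde U=\xi_{\tau,1}(0),\qquad\tilde V=\xi_{\tau,1}(\ell).
\]
Since $\Cov(\tilde U,\tilde V)\geq0$, bilinearity gives
\[
\Cov(U,V)\leq\Cov(\tilde U,V)+\Cov(U,\tilde V)+\Cov(U-\tilde U,V-\tilde V).
\]
The last term is at most $C\tau^{3/5}=Cb^{-6/5}$ by \eqref{eq:time}.

For the first term, take $O=\{(x,r):x<d(r)/2,\ r>\tau/2\}$ and let $O'$ be the interior of its complement. For $r\in[\tau/2,1]$ we have $d(r)/2\geq cb^{1/5}r^{3/5}$. By \eqref{eq:geo}, the geodesics of $\tilde U$ and $V$ lie in $O$ and $O'$ except with probability $C\e^{-cb^{3/5}}$. Lemma \ref{lem:disjoint} then bounds the first term by $C\e^{-cb^{3/5}}$. The second term is handled in the same way, with the two sides exchanged.

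Finally, a weighted geometric mean of the two bounds is $C\e^{-ca^3}(1+b)^{-11/10}$, which is integrable.
\end{proof}

For each $v$, the section of $\mathcal C$ is an interval of length $|v|$. Hence Proposition \ref{prop:airy}, \eqref{eq:crosslaw} and Lemma \ref{lem:noncross} give
\begin{equation}\label{eq:Gamma}
\Gamma(R):=\int_{[-R,R]^2}\gamma(\ell)\d\ell=2\log R+O(1),\qquad R\geq1 .
\end{equation}
For $f\in L^2_c$ let $k_f(h):=\int f(\ell)f(\ell+h)\d\ell$. This function is continuous with bounded support, and $|k_f|\leq k_f(0)=\|f\|^2$. By stationarity,
\begin{equation}\label{eq:varformula}
\Var\Big(\int f(\ell/N)\xi(\ell)\d\ell\Big)=N^2\int\gamma(h)\,k_f(h/N)\d h .
\end{equation}

\begin{proposition}\label{prop:var}
For $f\in L^2_c$ and $s<t$, we have $\Var X_N(f;s,t)\to(t-s)\|f\|^2$. Moreover $\Var X_N(f;0,1)\leq C\|f\|^2$ for all $N\geq2$, where $C$ depends only on the diameter of the support of $f$. Finally, \eqref{eq:varsheet} holds.
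\end{proposition}

\begin{proof}
A linear change of variables in \eqref{eq:scale} shows that
\begin{equation}\label{eq:reduce}
X_N(f;s,t)\overset{\rm d}=X_N(\tilde f;0,1)\quad\text{for all }N,\qquad\|\tilde f\|^2=(t-s)\|f\|^2,
\end{equation}
for some $\tilde f\in L_c^2$. So let $[s,t]=[0,1]$.

The uniform bound follows from \eqref{eq:Gamma} and \eqref{eq:varformula}. For the limit, fix $\delta>0$. The part of the integral in \eqref{eq:varformula} outside $[-\delta N,\delta N]^2$ stays bounded as $N\to\infty$, by \eqref{eq:Gamma}. Inside this square, $k_f(h/N)$ is uniformly close to $\|f\|^2$ when $\delta$ is small. This gives the limit.

For \eqref{eq:varsheet}, take $f$ to be the indicator of $\{0\leq u\leq1,\ 0\leq u+v\leq1\}$. Then $|k_f(h)-1|\leq C|h|$. By \eqref{eq:Gamma}, $\Gamma(2R)-\Gamma(R)$ is bounded, so summing over dyadic annuli gives $\int_{[-2N,2N]^2}\gamma(h)|h|\d h=O(N)$. The integral in \eqref{eq:varformula} therefore equals $2\log N+O(1)$.
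\end{proof}

\section{Crossing geodesics}\label{sec:cross}

For $\Delta>0$ and a compact interval $I$, write $U_I=\xi_I(0,\Delta/2)$ and $U_I'=\xi_I(0,-\Delta/2)$. Define
\[
\rho_\Delta(I,J):=\Delta^2\Cov(U_I,U_J').
\]
Reflection shows that $\rho_\Delta(I,J)=\rho_\Delta(J,I)$. By shear invariance, Theorem \ref{th:cross} is the statement that $\rho_\Delta(I,J)\to1$. From \eqref{eq:scale}, \eqref{eq:crosslaw} and Proposition \ref{prop:airy} we already know that
\begin{equation}\label{eq:diag}
\lim_{\Delta\to\infty}\rho_\Delta(I,I)=1\qquad\text{whenever }0\in I .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $I=[s,t]$ and $J=[s,t']$ with $s\leq0<t'<t$. Then $\liminf_{\Delta\to\infty}\rho_\Delta(I,J)\geq1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to the Airy$_2$ process.} The product of a covariance and a squared slope difference is invariant under all the symmetries of $\cL$. It therefore suffices to prove that
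\[
\liminf_{\Delta\to\infty}\Delta^2\Cov(F,\cS(x,y))\geq1,
\]
where
\[
F=\cL(0,0;0,T),\qquad x=-t_0\Delta,\qquad y=(1-t_0)\Delta,
\]
and $T>1$ and $t_0\in[0,1)$ are fixed.

By metric composition, $F=\max_z\{\cA(z)+g(z)\}$, where $g(z)=\cL(z,1;0,T)-z^2$ is independent of $\cS$. Let $\tilde F$ be the supremum over $z\leq y$ only. Then $\cA(0)+g(0)\leq\tilde F\leq F$, and $\tilde F=F$ unless the geodesic of $F$ is to the right of $y$ at time $1$. By \eqref{eq:geo} and H\"older's inequality, $\|F-\tilde F\|_2\leq C\e^{-c\Delta^3}$.

By \eqref{eq:shift}, $\Cov(\tilde F,\cS(x,y))=\Cov(\tilde F,\cA(\Delta))$. Thus it remains to prove that
\begin{equation}\label{eq:goal}
\liminf_{\Delta\to\infty}\Delta^2\Cov(F,\cA(\Delta))\geq1 .
\end{equation}

\textbf{Step 2: conditioning on $g$.} Let $\P_g$ denote the conditional law given $g$, and put
\[
\Phi(a)=\P_g\{F\leq a\},\qquad H_\Delta(a,b)=\P_g\{F\leq a,\cA(\Delta)\leq b\}-\Phi(a)F_2(b).
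\]
We have $H_\Delta\geq0$ by association. Since $\cA(\Delta)$ is independent of $g$, \eqref{eq:hoeff} gives $\Cov(F,\cA(\Delta))=\E\iint H_\Delta$. By Fatou's lemma, \eqref{eq:goal} will follow once we show that, for almost every $g$,
\begin{equation}\label{eq:goal2}
\liminf_{\Delta\to\infty}\Delta^2\iint H_\Delta(a,b)\d a\d b\geq1 .
\end{equation}

We first check that $\Phi$ is continuous. Fix an integer $m$. By the Brownian Gibbs property \cite{CH14}, the law of $\cA(z)-z^2$ on $[-m-1,m+1]$, given its two boundary values, is absolutely continuous with respect to that of a Brownian bridge. The bridge is an independent sum of a Gaussian multiple of a tent function and a remainder. The tent function is positive on $[-m,m]$, so the maximum over $[-m,m]$ of the bridge plus a fixed continuous function is strictly increasing in the Gaussian coefficient. Hence this maximum has no atoms. Almost surely $F$ equals the maximum over $[-m,m]$ for some $m$, so $\Phi$ is continuous.

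\textbf{Step 3: reduction to finitely many points.} For a finite set $Z\subset\R$, let $F_Z=\max_{z\in Z}\{\cA(z)+g(z)\}$. Define $\Phi_Z$ and $H_{\Delta,Z}$ as above, with $F_Z$ in place of $F$. For finite sets $Z\subset Z'$ not containing $\Delta$, Lemma \ref{lem:lattice} gives
\[
\P_g\{F_{Z'}\leq a,\cA(\Delta)\leq b\}\,\Phi_Z(a)\geq\Phi_{Z'}(a)\,\P_g\{F_Z\leq a,\cA(\Delta)\leq b\}.
\]
Let $Z'$ increase to a dense set and subtract $\Phi(a)\Phi_Z(a)F_2(b)$ from both sides. We obtain
\[
H_\Delta(a,b)\geq\frac{\Phi(a)}{\Phi_Z(a)}\,H_{\Delta,Z}(a,b).
\]
By Lemma \ref{lem:det}, $\Phi_Z$ is positive and differentiable, and $\Delta^2H_{\Delta,Z}(a,b)\to\Phi_Z'(a)F_2'(b)$.

Put $\delta_Z=\sup_a(\Phi_Z(a)-\Phi(a))$. By Fatou's lemma, the left side of \eqref{eq:goal2} is at least
\[
\int\frac{\Phi(a)}{\Phi_Z(a)}\,\Phi_Z'(a)\d a\geq\int_{\delta_Z}^1\Big(1-\frac{\delta_Z}{w}\Big)\d w .
\]
As $Z$ increases to a dense set, $\Phi_Z$ decreases to the continuous distribution function $\Phi$. Hence $\delta_Z\to0$, and \eqref{eq:goal2} follows.
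\end{proof}

The next proposition is the reflection positivity property mentioned in the introduction.

\begin{proposition}\label{prop:RP}
Let $\mathcal I$ be a finite family of compact intervals of positive length. Suppose that either all of them contain $0$ in their interior, or all of them have left endpoint $0$. Then, for all real numbers $(c_I)_{I\in\mathcal I}$,
\[
\liminf_{\Delta\to\infty}\sum_{I,J\in\mathcal I}c_Ic_J\,\rho_\Delta(I,J)\geq0 .
\]
\end{proposition}

\begin{proof}
Let $h_+>0$ be half the smallest right endpoint, and let $h_-\leq0$ be half the largest left endpoint. Put $m_\pm=\lfloor nh_\pm\rfloor$, $Q=[m_-,m_+]^2\cap\Z^2$, and
\[
R=Q\cup\{(i,j):i<m_-,\ i<j\leq m_+\}\cup\{(i,j):i>m_+,\ m_-\leq j<i\}.
\]
The set $R\setminus Q$ is disjoint from its transpose.

Define $U_{I,n}$ as $U_I$, but with $\cL_n$ in place of $\cL$ and with paths restricted to $R$. Let $U'_{I,n}$ be the same function of the transposed weights. For large $n$, every admissible path for $U_{I,n}$ crosses $Q$ from its left side to its right side. Therefore $U_{I,n}$ is a function of the left-to-right passage times across $Q$ and of the weights in $R\setminus Q$. Likewise, $U'_{I,n}$ is a function of the bottom-to-top passage times and of the weights in the transpose of $R\setminus Q$.

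Let $\phi(w)=\max(-\Delta,\min(w,\Delta))$, and put
\[
Y_n=\sum_Ic_I\phi(U_{I,n}),\qquad Y_n'=\sum_Ic_I\phi(U'_{I,n}).
\]
By decoupling, $Y_n$ and $Y_n'$ are conditionally independent given the shape $\Lambda$ of $Q$. Transposition preserves both $\Lambda$ and the law of the weights, so $\E[Y_n\mid\Lambda]=\E[Y_n'\mid\Lambda]$. Consequently
\begin{equation}\label{eq:psd}
\Cov(Y_n,Y_n')=\Var(\E[Y_n\mid\Lambda])\geq0 .
\end{equation}

We now remove the restriction. Consider the event that the geodesic of each $U_I$ is strictly positive at all times $r\geq h_+$ and, if $h_-<0$, strictly negative at all times $r\leq h_-$. By \eqref{eq:geo}, this event has probability at least $1-C\e^{-c\Delta^3}$.

On this event, for large $n$, the unrestricted lattice geodesics lie in $R$. Indeed, their vertices satisfy $|i-j|=O(n^{2/3})$. A vertex with $\max(i,j)>m_+$ has rescaled time at least $h_+-o(1)$, so it satisfies $i>j$ and lies in $R$. In the same way, a vertex with $\min(i,j)<m_-$ satisfies $i<j$ and lies in $R$; if $h_-=0$ there is no such vertex. All other vertices lie in $Q$.

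The same argument applies after transposition. Letting $n\to\infty$ in \eqref{eq:psd}, we get
\[
\Cov\Big(\sum_Ic_I\phi(U_I)\,,\sum_Ic_I\phi(U_I')\Big)\geq-C\Delta^2\e^{-c\Delta^3}.
\]
By \eqref{eq:TW}, removing $\phi$ changes the left side by at most $C\e^{-c\Delta^{3/2}}$. Multiplying by $\Delta^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cross}]
By time reversal we may exclude the case in which $0$ is the common right endpoint. Write $I=[s,t]$ and $J=[s',t']$, and let $K=[s,t']$. The family $\{I,J,K\}$ satisfies the hypothesis of Proposition \ref{prop:RP}.

The entries of the matrix $\rho_\Delta$ on this family are nonnegative. By \eqref{eq:diag} and Proposition \ref{prop:RP} with coefficients $1$ and $-1$, they are at most $1+o(1)$. Every subsequential limit of $\rho_\Delta$ is symmetric and positive semidefinite with unit diagonal. It is therefore the Gram matrix of unit vectors $e_I,e_J,e_K$.

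The intervals $I$ and $K$ share their left endpoint. So $\langle e_I,e_K\rangle\geq1$ by Proposition \ref{prop:lower}, which forces $e_I=e_K$. Either $K=J$, or $0$ is interior to both and they share their right endpoint. In the latter case the time reversal of Proposition \ref{prop:lower} gives $e_K=e_J$. In both cases $\langle e_I,e_J\rangle=1$.
\end{proof}

\section{Moments and CLT}\label{sec:clt}

For $N,V>0$ let $Y(N,V):=\int_0^N\int_0^V\xi(u,v)\d v\d u$. Lines whose slopes differ by at most $V$ are nearly independent once their positions differ by $2V$. Iterating this observation gives moment bounds that are sharp up to a factor $N^{o(1)}$.

\begin{proposition}\label{prop:mom}
For every $p\geq2$ and $\epsilon>0$, there is $C$ such that $\|Y(N,N)\|_p\leq CN^{1+\epsilon}$ for all $N\geq2$.
\end{proposition}

\begin{proof}
Call $\alpha$ admissible if $\sup_{N\geq2}N^{-\alpha}\|Y(N,N)\|_p<\infty$ for every $p\geq2$. By Minkowski's inequality, $2$ is admissible. We will show that if $\alpha\in(1,2]$ is admissible, then so is every
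\begin{equation}\label{eq:iterate}
\alpha'>1+\frac{\alpha-1}{2\alpha-1}.
\end{equation}
The right side is continuous in $\alpha$ and is less than $\alpha$ when $\alpha>1$. So the infimum of the admissible numbers cannot exceed $1$, which is the claim.

Let $p$ be an even integer and let $N$ be large. Put
\[
\theta=\frac1{2\alpha-1}\in[1/3,1),\qquad k=\lceil N^{1-\theta}\rceil,\qquad V=N/k .
\]
Write $Y(N,V)=\sum_{j=0}^{k-1}Y_j$, where $Y_j$ is the integral of $\xi$ over $[jV,(j+1)V]\times[0,V]$. The $Y_j$ are associated, and each has the law of $Y(V,V)$.

If $j'\geq j+3$, then every line in block $j'$ is at least $V$ to the right of every line in block $j$, at both times $0$ and $1$. Since $V\geq N^{1/3}/2$, Lemma \ref{lem:noncross} gives
\begin{equation}\label{eq:blockcov}
\Cov(Y_j,Y_{j'})\leq CV^4\e^{-cV^3}\leq C\e^{-cN}.
\end{equation}

Let $\Sigma$ be the sum of the $Y_j$ over one residue class of $j$ modulo $3$, and let $\Sigma^*$ be the corresponding sum of independent copies. Expand $\Sigma^p$ into at most $N^p$ monomials. We have $\|Y_j\|_q\leq C_qN^2$ for all $q$. Hence truncating each variable at $\pm N^3$ changes the expectation of a monomial by $O(N^{-D})$ for every $D$, and the same is true for the independent copies.

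After truncation, apply \eqref{eq:lip} at most $p$ times, splitting off one distinct variable each time. By \eqref{eq:blockcov}, the expectation of the monomial factorizes over its distinct variables up to an error $CN^{3p}\e^{-cN}$. It follows that $\E[\Sigma^p]=\E[(\Sigma^*)^p]+o(1)$.

Rosenthal's inequality, Proposition \ref{prop:var} and the admissibility of $\alpha$ now give
\[
\|Y(N,V)\|_p\leq C\big(k^{1/2}V\sqrt{\log V}+k^{1/p}V^\alpha+1\big)\leq CN^{(1+\theta)/2+1/p},
\]
where we used $\alpha\theta=(1+\theta)/2$. By stationarity in $v$, $Y(N,N)$ is a sum of $k$ variables with the law of $Y(N,V)$. Therefore
\[
\|Y(N,N)\|_p\leq CN^{(3-\theta)/2+1/p}.
\]
The number $(3-\theta)/2$ equals the right side of \eqref{eq:iterate}. Since $p$ can be arbitrarily large and $L^p$ norms increase with $p$, every $\alpha'$ as in \eqref{eq:iterate} is admissible.
\end{proof}

We now use Newman's block method. Because the covariance is not integrable, the blocks must have side $N^{1-\epsilon}$ in order to carry most of the variance.

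\begin{proposition}\label{prop:clt}
For $f\in L^2_c$ and $s<t$, $X_N(f;s,t)$ converges in distribution to ${\rm N}(0,(t-s)\|f\|^2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:reduce} we may take $[s,t]=[0,1]$, and we write $X_N(f)=X_N(f;0,1)$. By the uniform bound in Proposition \ref{prop:var}, we may assume that $f$ is continuous and nonzero.

Fix $\epsilon\in(0,1)$ and tile $\R^2$ by squares $Q$ of side $L=N^{1-\epsilon}$. Let $Y_Q=\int_Q\xi$, and let $w_Q$ be the value of $f(\cdot/N)$ at the center of $Q$. Let $f_N$ be the step function with $f_N(\ell/N)=w_Q$ for $\ell\in Q$. Then $\|f_N-f\|\to0$. Proposition \ref{prop:var} yields
\[
X_N(f)-\sigma_N^{-1}\sum_Qw_QY_Q\to0\ \text{ in }L^2(\Omega),\qquad\Var X_N(|f_N|)\to\|f\|^2,
\]
and also
\[
\sigma_N^{-2}\sum_Qw_Q^2\Var Y_Q=(1+o(1))\|f_N\|^2\,\frac{\log L}{\log N}\to(1-\epsilon)\|f\|^2 .
\]
Subtracting the last two limits, we find
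\begin{equation}\label{eq:offdiag}
\sigma_N^{-2}\sum_{Q\neq Q'}|w_Qw_{Q'}|\Cov(Y_Q,Y_{Q'})\to\epsilon\|f\|^2 .
\end{equation}

Proposition \ref{prop:mom} gives Lyapunov's condition:
\[
\sigma_N^{-4}\sum_Qw_Q^4\,\E[Y_Q^4]\leq CN^{-4}(N/L)^2L^{4+\epsilon}\leq CN^{-\epsilon}.
\]
Hence, for $\lambda\in\R$,
\[
\prod_Q\E[\e^{{\rm i}\lambda w_QY_Q/\sigma_N}]\to\e^{-(1-\epsilon)\lambda^2\|f\|^2/2}.
\]
Combining this with \eqref{eq:newman} and \eqref{eq:offdiag},
\[
\limsup_{N\to\infty}\Big|\E[\e^{{\rm i}\lambda X_N(f)}]-\e^{-(1-\epsilon)\lambda^2\|f\|^2/2}\Big|\leq\frac{\epsilon\lambda^2\|f\|^2}2 .
\]
Let $\epsilon\downarrow0$.
\end{proof}

\section{White noise and Brownian sheet}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{th:noise}]
We start with (ii). By linearity we may assume that $f\geq0$, so that $k_f\geq0$. Let $\tilde\gamma(h)=\Cov(\xi_{r,t}(0),\xi_{r,s}(h))\geq0$. As in \eqref{eq:varformula},
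\[
\Cov(X_N(f;r,t),X_N(f;r,s))=\frac1{2\log N}\int\tilde\gamma(h)\,k_f(h/N)\d h .
\]
Keep only the lines $h=(-t_0v,v)$ with $t_0\in(r,s)$. These cross the line $0$ at time $t_0$, and $\d h=|v|\d v\d t_0$.

For each such $t_0$, Theorem \ref{th:cross} and time translation give $v^2\tilde\gamma(-t_0v,v)\to1$ as $|v|\to\infty$. Restricting to $|v|\leq\delta N$ and then letting $\delta\downarrow0$, we obtain
\[
\liminf_{N\to\infty}\frac1{2\log N}\int_\R\tilde\gamma(-t_0v,v)\,k_f\big((-t_0v,v)/N\big)\,|v|\d v\geq\|f\|^2 .
\]
Fatou's lemma in $t_0$ now gives
\[
\liminf_{N\to\infty}\Cov(X_N(f;r,t),X_N(f;r,s))\geq(s-r)\|f\|^2 .
\]
In the same way, $\liminf_N\Cov(X_N(f;r,t),X_N(f;s,t))\geq(t-s)\|f\|^2$.

The variables $X_N(f;r,s)$ and $X_N(f;s,t)$ are independent. By Proposition \ref{prop:var}, the upper limit of the variance of the expression in (ii) is at most
\[
\big[(t-r)+(s-r)+(t-s)-2(s-r)-2(t-s)\big]\|f\|^2=0 .
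\]
This proves (ii).

For (i), consider a finite linear combination of variables $X_N(f_i;s_i,t_i)$. Let $r_0<\dots<r_m$ list all the times involved. By (ii), the combination equals
\[
\sum_{j=1}^mX_N(g_j;r_{j-1},r_j)
\]
up to an error that vanishes in $L^2(\Omega)$, for suitable $g_j\in L^2_c$. These summands are independent. By Proposition \ref{prop:clt}, their sum converges to a centered Gaussian variable with variance $\sum_j(r_j-r_{j-1})\|g_j\|^2$. This is the law of the corresponding combination of the variables $W(f_i\otimes\bm1_{[s_i,t_i]})$.

For (iii), by \eqref{eq:scale} we may take $[s,t]=[0,1]$. Put
\[
\psi(w)=\varphi(w)-w\,\E[\varphi'(\xi(0))],\qquad\gamma_\psi(\ell)=\Cov(\psi(\xi(0)),\psi(\xi(\ell))).
\]
Then $\E[\psi'(\xi(0))]=0$. On $\mathcal C$, Proposition \ref{prop:airy} and \eqref{eq:crosslaw} give $|\gamma_\psi(u,v)|\leq C(1+|v|)^{-5/2}$, which is integrable over $\mathcal C$. Off $\mathcal C$ we have $|\gamma_\psi|\leq\Lip(\psi)^2\gamma$ by \eqref{eq:lip}, which is integrable by Lemma \ref{lem:noncross}. The analogue of \eqref{eq:varformula} bounds the quantity in (iii) by $(2\log N)^{-1}\|f\|^2\int|\gamma_\psi|$.
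\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sheet}]
The estimate \eqref{eq:varsheet} is part of Proposition \ref{prop:var}. The map $(x,y)\mapsto(x,y-x)$ preserves area, so convergence of finite-dimensional distributions follows from Theorem \ref{th:noise}(i). It remains to prove tightness.

The process $\cB_N$ vanishes on the axes, and $\cS$ is stationary in both variables. Cut $[0,1]^2$ into $1/\delta$ strips of width $\delta$, first in one direction and then in the other. By the usual criterion on the modulus of continuity, it suffices to show for each $\lambda>0$ that
\begin{equation}\label{eq:tight}
\limsup_{N\to\infty}\P\Big\{\sup_{[0,\delta]\times[0,1]}|\cB_N|>2\lambda\Big\}=o(\delta)\qquad\text{as }\delta\downarrow0,
\end{equation}
together with the same estimate for $[0,1]\times[0,\delta]$. The two cases are identical.

The increments of $\cB_N$ over the cells of a grid are centered and associated, and so are their negatives. Apply Lemma \ref{lem:max} to both families and refine the grid. The probability in \eqref{eq:tight} is then at most
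\[
2\lambda^{-2}\,\E\big[(|\cB_N(\delta,1)|-\lambda/2)_+^2\big].
\]
Now $\cB_N(\delta,1)$ converges in distribution to $\sqrt\delta\,\zeta$, where $\zeta$ is standard Gaussian, and its second moment converges as well. Its square is therefore uniformly integrable. The bound thus converges to $2\lambda^{-2}\E[(\sqrt\delta\,|\zeta|-\lambda/2)_+^2]$, which is $o(\delta)$.
\end{proof}

\appendix
\section{Appendix}

The first lemma follows Widom's approach \cite{Wid04}. We allow several points and keep track of the dependence on the levels.

\begin{lemma}\label{lem:det}
Fix $z_1<\dots<z_n$, and let $\Psi(\bm a)=\P\{\cA(z_i)\leq a_i,\ 1\le i\leq n\}$. Then $\Psi>0$, and the derivative
\[
\Psi'(\bm a):=\frac{\rm d}{{\rm d}\epsilon}\Psi(a_1+\epsilon,\dots,a_n+\epsilon)\Big|_{\epsilon=0}
\]
exists. There are $C$ and $r_0$, depending only on the $z_i$, such that for all $r\geq r_0$, $M\geq1$ and $a_1,\dots,a_n,b\geq-M$,
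\[
\Big|\P\{\cA(z_i)\leq a_i,\ 1\le i\leq n,\ \cA(r)\leq b\}-\Psi(\bm a)F_2(b)-\frac{\Psi'(\bm a)F_2'(b)}{r^2}\Big|\leq\frac{\e^{CM^{3/2}}}{r^3}.
\]
\end{lemma}

\begin{proof}
Positivity follows from association. By \cite{PS02,Joh03}, the joint probability equals $\det(I-K)$ on $\mathcal H_1\oplus\mathcal H_2$. Here $\mathcal H_1=\bigoplus_iL^2(a_i,\infty)$ and $\mathcal H_2=L^2(b,\infty)$, and the block of $K$ for the pair of points $(z,z')$ has kernel
\begin{equation}\label{eq:kernel}
\begin{cases}
\displaystyle\phantom{-}\int_0^\infty\e^{-\lambda(z-z')}\Ai(x+\lambda)\Ai(y+\lambda)\d\lambda,&z\geq z',\\[3mm]
\displaystyle-\int_{-\infty}^0\e^{-\lambda(z-z')}\Ai(x+\lambda)\Ai(y+\lambda)\d\lambda,&z<z'.
\end{cases}
\end{equation}
Write
\[
K=\begin{pmatrix}K_1&T_{12}\\T_{21}&K_2\end{pmatrix}.
\]
Then $\det(I-K_1)=\Psi(\bm a)$ and $\det(I-K_2)=F_2(b)$, so the inverses $R_j=(I-K_j)^{-1}$ exist. Let $\alpha\in\mathcal H_1$ and $\beta\in\mathcal H_2$ be the vectors all of whose components equal $\Ai$. In this proof $\|\cdot\|_1$ is the trace norm.

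Each block in \eqref{eq:kernel} is an integral of rank-one operators. For $w\geq0$,
\[
\int_{-w}^\infty\Ai^2\leq C(1+w)^{1/2},\qquad\int_{-w}^\infty(\Ai')^2\leq C(1+w)^{3/2},
\]
and $\Ai$ decays faster than exponentially at $+\infty$. It follows that, for $r\geq r_0$,
\begin{gather}
\|K_1\|_1+\|K_2\|_1\leq CM^{3/2},\qquad\|T_{12}\|_1+\|T_{21}\|_1\leq CM^{1/2}/r,\label{eq:norms}\\
\|rT_{12}+\alpha\otimes\beta\|_1+\|rT_{21}-\beta\otimes\alpha\|_1\leq CM/r.\label{eq:rankone}
\end{gather}
For \eqref{eq:rankone}, replace $\Ai(\cdot+\lambda)$ by $\Ai$ under the integral. The $L^2(-M,\infty)$ norm of the difference is at most $C|\lambda|(M+|\lambda|)^{3/4}$.

Let $D(w)$ be the determinant obtained by multiplying $T_{12}$ and $T_{21}$ by $w\in\mathbb C$. It is entire and even, and
\[
D(w)=D(0)\det(I-w^2R_1T_{12}R_2T_{21}).
\]
Its coefficient of $w^2$ is $q(T_{12},T_{21})$, where $q(X,X')=-D(0)\tr(R_1XR_2X')$.

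Recall that $|\det(I+X)|\leq\e^{\|X\|_1}$. By \eqref{eq:norms}, $|D(w)|\leq\e^{CM^{3/2}}$ for $|w|\leq r$. Cauchy's estimates then give
\[
|D(1)-D(0)-q(T_{12},T_{21})|\leq\e^{CM^{3/2}}r^{-4}.
\]
The same argument on the circle $|w|=1$, with arbitrary off-diagonal blocks of trace norm one, shows that $|q(X,X')|\leq\e^{CM^{3/2}}\|X\|_1\|X'\|_1$. Hence, by \eqref{eq:norms} and \eqref{eq:rankone},
\[
r^2q(T_{12},T_{21})=\Psi(\bm a)\langle\alpha,R_1\alpha\rangle\,F_2(b)\langle\beta,R_2\beta\rangle+O\big(\e^{CM^{3/2}}/r\big).
\]

It remains to identify the main term. Raising every $a_i$ by $\epsilon$ amounts to replacing $(x,y)$ by $(x+\epsilon,y+\epsilon)$ in \eqref{eq:kernel}. Conjugate by the diagonal operator with entries $\e^{\epsilon z_i}$. In both cases of \eqref{eq:kernel}, the $(i,j)$ block of $K_1$ then changes by
\[
-\int_0^\epsilon\e^{-\lambda(z_i-z_j)}\Ai(x+\lambda)\Ai(y+\lambda)\d\lambda .
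\]
The derivative at $\epsilon=0$, in trace norm, is $-\alpha\otimes\alpha$. Therefore $\Psi'(\bm a)=\Psi(\bm a)\langle\alpha,R_1\alpha\rangle$. In the same way $F_2'(b)=F_2(b)\langle\beta,R_2\beta\rangle$.
\end{proof}

The second lemma is a consequence of the classical lattice condition for interlacing arrays. It is stronger than the corresponding inequality given by association.

\begin{lemma}\label{lem:lattice}
With $\Psi$ as above, $\Psi(\bm a\wedge\bm b)\Psi(\bm a\vee\bm b)\geq\Psi(\bm a)\Psi(\bm b)$ for all $\bm a,\bm b\in(-\infty,\infty]^n$.
\end{lemma}

\begin{proof}
Take i.i.d.\ geometric weights with parameter $1/2$ on $\{1,\dots,2m\}\times\{1,\dots,m\}$. The RSK correspondence maps them bijectively to a pair of Gelfand--Tsetlin patterns with a common shape $\Lambda$. Each pair has probability proportional to $2^{-|\Lambda|}$, and the passage times $G((1,1);(k,m))$, $k\leq2m$, are entries of one of the patterns.

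The set of such pairs is defined by inequalities between coordinates, so it is a distributive lattice under coordinatewise minimum and maximum. The weight $2^{-|\Lambda|}$ is log-modular. Apply the four functions theorem \cite{AD78} to the finite sublattices $\{\Lambda_1\leq k\}$ and let $k\to\infty$. This gives
\[
\P(A\wedge B)\,\P(A\vee B)\geq\P(A)\,\P(B)
\]
for all sets $A,B$ of pairs.

Let $A$ and $B$ be the events that the passage times are bounded above by two given vectors. Then $A\wedge B$ and $A\vee B$ are contained in the corresponding events for the minimum and the maximum of these vectors. This is the stated inequality for the passage times. It passes to their scaling limit, which is $\cA(z)-z^2$.
\end{proof}

The last lemma is a form of the maximal inequality of Newman and Wright \cite{NW82}. We include their argument for completeness.

\begin{lemma}\label{lem:max}
Let $(\eta_{ij})_{i\leq m,\,j\leq n}$ be centered, square-integrable and associated. Let $S_{ij}=\sum_{k\leq i,\,l\leq j}\eta_{kl}$, with $S_{0j}=S_{i0}=0$. Then, for $\lambda>0$,
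\[
\P\Big\{\max_{i,j}S_{ij}\geq2\lambda\Big\}\leq2\lambda^{-2}\,\E\big[(S_{mn}-\lambda/2)_+^2\big].
\]
\end{lemma}

\begin{proof}
Suppose that $M_0=0,M_1,\dots,M_q$ are nondecreasing functions of $\eta$, and that $\E[(M_{j+1}-M_j)\bm1_A]\geq0$ for every increasing event $A$. With $A_j=\{\max_{l\leq j}M_l\geq2\lambda\}$,
\[
\E[M_q\bm1_{A_q}]=\sum_{j=1}^q\E[M_j\bm1_{A_j\setminus A_{j-1}}]+\sum_{j<q}\E[(M_{j+1}-M_j)\bm1_{A_j}]\geq2\lambda\P(A_q).
\]
Hence
\begin{equation}\label{eq:doob}
\lambda\,\P\Big\{\max_jM_j\geq2\lambda\Big\}\leq\E[(M_q-\lambda)_+].
\end{equation}

By association, the hypothesis holds for the sequence $(S_{in})_{i\le m}$. It also holds for $M_j=\max_{0\leq i\leq m}S_{ij}$. Indeed, if $\kappa$ is the smallest maximizer for $M_j$, then
\[
M_{j+1}-M_j\geq\sum_k\eta_{k,j+1}\bm1_{\{\kappa\geq k\}},
\]
and the event $\{\kappa\geq k\}=\{\max_{i\geq k}\min_{i'<k}(S_{ij}-S_{i'j})>0\}$ is increasing.

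Applying \eqref{eq:doob} to both sequences gives
\[
\lambda\,\P\Big\{\max_{i,j}S_{ij}\geq2\lambda\Big\}\leq\int_\lambda^\infty\P\Big\{\max_iS_{in}\geq y\Big\}\d y\leq\frac2\lambda\int_\lambda^\infty\E[(S_{mn}-y/2)_+]\d y .
\]
The last integral equals $\E[(S_{mn}-\lambda/2)_+^2]$.
\end{proof}

\end{document}
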